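\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\cPic}{\mathcal{P}ic}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
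\newcommand{\cP}{\mathcal{P}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\unit}{\mathbb{I}}

\title{Gluing invertible $G$-spectra via the Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krause's theorem that invertible $G$-spectra are glued from the homology of their geometric fixed points along integral stable module categories. The proof uses an Adams tower and the Hurewicz theorem, and does not pass through stable module categories over the sphere. It also covers the version with coefficients and the invariance of the Picard group under $\Z$-linearisation.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. An invertible object of the $\infty$-category $\Sp^G$ of genuine $G$-spectra has a sphere as its geometric fixed points at every subgroup. Which collections of spheres occur, and how many invertible objects share them, are classical questions, treated by tom Dieck--Petrie \cite{tomdieckpetrie}, Bauer \cite{bauer} and Fausk--Lewis--May \cite{fausklewismay}.

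Krause \cite{krause} showed that these spheres can be assembled one subgroup at a time, using only algebraic data. For a family $\cF$ of orbits, let $\Sp^G_\omega/\cF$ be the Verdier quotient of compact $G$-spectra by the thick subcategory generated by $\cF$. For a finite group $W$, let $\StMod(\Z W)$ be the quotient of $\Fun(BW,\Mod_\omega(\Z))$ by the thick subcategory generated by $\Z[W]$. Write $\cPic$ for the $\infty$-groupoid of invertible objects. A square is \emph{$1$-cartesian} if the functor from its initial corner to the pullback is essentially surjective and, on mapping spaces, bijective on $\pi_0$ and surjective on $\pi_1$.

\begin{theorem}[{Krause \cite[Theorem 1.1]{krause}}]
\label{thm:intro}
Let $\cF$ be a family of orbits, let $K\subseteq G$ be minimal among the subgroups with $G/K\notin\cF$, and put $W=N_G(K)/K$. Then the square
\[
\begin{tikzcd}
\cPic(\Sp^G_\omega/\cF) \rar\dar{\Z\otimes\Phi^K} & \cPic(\Sp^G_\omega/(\cF\cup\{G/K\}))\dar\\
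\cPic(\Fun(BW,\Mod_\omega(\Z))) \rar & \cPic(\StMod(\Z W))
\end{tikzcd}
\]
is $1$-cartesian, and its homotopy categories form a pullback of groupoids.
\end{theorem}

The purpose of this note is a simpler proof. We give it with coefficients in any connective commutative ring spectrum whose $\pi_0$ is a domain (Theorem \ref{thm:main}), which is the generality of \cite[Theorem 4.17]{krause}. We also deduce the following consequence, in which $H\Z_G$ is the inflation of $H\Z$ to $\Sp^G$.

\begin{theorem}[{Krause \cite[Theorem 1.2]{krause}}]
\label{thm:linearisation}
Base change induces an isomorphism $\Pic(\Sp^G)\to\Pic(\Mod(H\Z_G))$.
\end{theorem}

The original proof has two stages. The first writes $\Sp^G_\omega/\cF$ as a pullback of stable $\infty$-categories over $\StMod(\bS W)$, a stable module category with coefficients in the sphere. The second compares $\StMod(\bS W)$ with $\StMod(\Z W)$. It identifies mapping spectra with Tate constructions, finds representatives in degree zero for objects and then for morphisms, proves these unique up to projective summands, and finally lifts them. Naumann--Pol--Ramzi \cite{naumannpolramzi} have since derived a more general form of the first stage from a symmetric-monoidal fracture square. For $\Sp^G$ their square still has coefficients in the sphere, so it does not replace the second stage.

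We need neither stage. The Adams tower of the orbit $G/K$ computes morphisms in the two right-hand corners of the square simultaneously, and on each layer of the tower the vertical functor induces a Hurewicz map. This proves the assertion about mapping spaces. Far enough along the same tower, a gluing equivalence becomes a map of complexes whose fiber is a bounded complex of projectives in degrees $\leq 0$. These are degrees in which the Hurewicz theorem lets us remove the fiber by attaching cells, which proves essential surjectivity.

The individual tools are known. The description of a finite localisation by an Adams tower is standard, see Mathew--Naumann--Noel \cite[Section 3]{mathewnaumannnoel}. The identification \eqref{eq:corep} below is \cite[Lemma 3.7]{krause}, and we reprove it along similar lines. Realising projective complexes by cells goes back to Swan \cite{swan} and Wall \cite{wall}, and Krause also lifts projectives and cones them off \cite[Lemma 4.11]{krause}. Our contribution is the observation that the tower allows these tools to be applied directly to the square of Theorem \ref{thm:intro}. No result of \cite{krause} or \cite{naumannpolramzi} is assumed.

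\section{Preliminaries}

A family is a set of isomorphism classes of $G$-orbits which contains $G/H'$ whenever it contains $G/H$ and $H'\subseteq H$. Fix $\cF$, $K$ and $W$ as in Theorem \ref{thm:intro}. Fix also a connective commutative ring spectrum $R$ such that $k=\pi_0R$ is a domain; the main case is $R=\bS$, $k=\Z$. Let $R_G\in\Sp^G$ be the inflation of $R$, and put $R_G[S]=R_G\otimes\Sigma^\infty_+S$ for a finite $G$-set $S$.

We write $\map$ for mapping spectra, $\Map$ for mapping spaces, $[-,-]$ for their $\pi_0$, $D$ for duals, $\langle B\rangle$ for the thick subcategory generated by $B$, and a subscript $\omega$ for compact objects. Grading is homological, and $i$-connective means that $\pi_n$ vanishes for $n<i$.

We rely on five standard facts. For the first two, see \cite[II.9, III.2]{lms} and \cite[Sections 5--6]{mathewnaumannnoel}; they pass from $\bS$ to $R$ by taking modules.

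\begin{enumerate}
\item\label{f:dual} The $R_G[G/H]$ are compact generators of $\Mod(R_G)$, and every $R_G[S]$ is self-dual. Thus the compact objects are the dualizable ones. The diagonal of $S$ makes $DR_G[S]$ a ring, whose unit is dual to $S\to G/G$.

\item\label{f:phi} Geometric fixed points define an $R$-linear, symmetric-monoidal, colimit-preserving functor $\Phi^K\colon\Mod(R_G)\to\Fun(BW,\Mod(R))$, compatible with base change in $R$, with $\Phi^KR_G[S]\simeq R[S^K]$ naturally in $S$. If $Z^H=\map(R_G[G/H],Z)$ vanishes for all $H\subsetneq K$, then the induced map $Z^K\to\map(R[W],\Phi^KZ)\simeq\Phi^KZ$ is an equivalence.

\item\label{f:verdier} If $\cB$ is a thick subcategory of a small stable $\infty$-category $\cE$, then $\cE\to\cE/\cB$ is exact and essentially surjective with kernel $\cB$, and
\[
\map_{\cE/\cB}(X,Y)\simeq\colim_{Y\to Y'}\map_{\cE}(X,Y'),
\]
a filtered colimit over the maps with fiber in $\cB$. Quotients by tensor ideals are symmetric-monoidal, with the corresponding universal property \cite[Theorems I.3.3, I.3.6]{nikolausscholze}.

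\item\label{f:hurewicz} (Hurewicz.) If an $R$-module $M$ is $i$-connective, then the fiber $\tau_{\geq1}R\otimes_RM$ of $M\to k\otimes_RM$ is $(i+1)$-connective. Hence a bounded below module $M$, for instance a compact one, has the same connectivity as $k\otimes_RM$.

\item\label{f:algebra} $\Fun(BW,\Mod(k))$ is the derived $\infty$-category of $k[W]$. The objects of $\langle k[W]\rangle$ are represented by bounded complexes of finitely generated projectives, and the connective ones by such complexes in degrees $\geq0$. As $k$ is a domain, every invertible object of $\Mod(k)$ is a shift of a projective module of rank one \cite{fausk}.
\end{enumerate}

Let $\cC=\Mod_\omega(R_G)/\cF$ be the quotient by the thick subcategory generated by the $R_G[G/H]$ with $G/H\in\cF$, and let $A\in\cC$ be the image of $R_G[G/K]$. Put
\begin{gather*}
\oC=\cC/\langle A\rangle=\Mod_\omega(R_G)/(\cF\cup\{G/K\}),\\
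\cD=\Fun(BW,\Mod_\omega(k)),\qquad \oD=\cD/\langle k[W]\rangle=\StMod(kW).
\end{gather*}
These are quotients by tensor ideals. Indeed, a family containing $G/H$ contains all orbits of $G/H\times G/H'$, and $k[W]\otimes M$ is induced from the underlying $k$-module of $M$. Since orbits in $\cF$ have no $K$-fixed points, $\Phi^K$ descends to $\cC$. We obtain an exact symmetric-monoidal functor
\[
\Psi=k\otimes_R\Phi^K\colon\cC\to\cD,\qquad \Psi A\simeq k[W].
\]
It induces a functor $\oC\to\oD$, and therefore an exact functor
\[
T\colon\cC\to\cP:=\oC\times_{\oD}\cD.
\]
We write objects of $\cP$ as triples $(X,L,\alpha)$, with $X\in\cC$, $L\in\cD$ and $\alpha\colon\Psi X\to L$ an equivalence in $\oD$. Thus $TX=(X,\Psi X,\mathrm{id})$.

\section{Mapping spectra}

We begin by replacing the filtered colimit in fact \ref{f:verdier} with a sequential one, whose terms are preserved by exact symmetric-monoidal functors.

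\begin{lemma}
\label{lem:tower}
Let $\cE$ be a small stable $\infty$-category with a biexact symmetric-monoidal structure, and let $B$ be a ring in $\cE$ such that $\langle B\rangle$ is a tensor ideal. Let $j\colon J\to\unit$ be the fiber of the unit $\unit\to B$, and write $J^n=J^{\otimes n}$. Then the maps $J^{n+1}\otimes X\to J^n\otimes X$ induced by $j$ become equivalences in $\cE/\langle B\rangle$, and the quotient functor induces an equivalence
\[
\colim_n\map_{\cE}(J^n\otimes X,Y)\simeq\map_{\cE/\langle B\rangle}(X,Y).
\]
\end{lemma}
\begin{proof}
The cofibers $B\otimes J^n\otimes X$ lie in $\langle B\rangle$, which gives the first claim. Denote the displayed colimit by $\theta(Y)$. As $B$ is a ring, every map $Z\to B$ extends over $B\otimes Z$, and so vanishes on $J\otimes Z$. Thus for $Y=B$ all transition maps are zero on homotopy groups, and the exact functor $\theta$ vanishes on $\langle B\rangle$. With $Y\to Y'$ ranging as in fact \ref{f:verdier}, an exchange of colimits gives
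\[
\theta(Y)\simeq\colim_{Y\to Y'}\theta(Y')\simeq\colim_n\map_{\cE/\langle B\rangle}(J^n\otimes X,Y)\simeq\map_{\cE/\langle B\rangle}(X,Y).\qedhere
\]
\end{proof}

For $X,Y\in\cC$, we measure the effect of $\Psi$ by the spectrum
\[
\Delta(X,Y)=\fib\big(\map_{\cC}(X,Y)\to\map_{\cD}(\Psi X,\Psi Y)\big).
\]

\begin{lemma}
\label{lem:hurewicz}
If $\Psi Y$ is $i$-connective, then $\Delta(A,Y)$ is $(i+1)$-connective. In particular, $[\Sigma^iP,Y]\to[\Sigma^i\Psi P,\Psi Y]$ is then bijective for every retract $P$ of a finite sum of copies of $A$.
\end{lemma}
\begin{proof}
Let $S$ be the disjoint union of the orbits in $\cF$, and let $J_S$ be the fiber of the unit of the ring $DR_G[S]$. Represent $Y$ by a compact $R_G$-module, and form $Z=\colim_n DJ_S^n\otimes Y$ in $\Mod(R_G)$. By Lemma \ref{lem:tower} and compactness of orbits,
\[
Z^H\simeq\map_{\cC}(R_G[G/H],Y)
\]
for every $H$. This vanishes for $H\subsetneq K$. Moreover $\Phi^KY\to\Phi^KZ$ is an equivalence, because $S^K$ is empty. By fact \ref{f:phi}, the functor $\Phi^K$ therefore induces an equivalence
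\begin{equation}
\label{eq:corep}
\map_{\cC}(A,Y)\to\map(R[W],\Phi^KY)\simeq\Phi^KY.
\end{equation}
So $\Delta(A,Y)$ is the fiber of $\Phi^KY\to k\otimes_R\Phi^KY$, and fact \ref{f:hurewicz} applies.
\end{proof}

From now on $J\in\cC$ denotes the fiber of $\unit\to DA$. Lemma \ref{lem:tower} computes mapping spectra in $\oC$ by means of $J$, and in $\oD$ by means of $\Psi J$. Since $DJ$ is the cofiber of $A\to\unit$, we have
\begin{equation}
\label{eq:augmentation}
\Psi(DJ^n)\simeq\Sigma^nI^{\otimes n},\qquad I=\ker(k[W]\to k).
\end{equation}

\begin{proposition}
\label{prop:maps}
If $\Psi(DX\otimes Y)$ is connective, then
\[
\map_{\cC}(X,Y)\to\map_{\cP}(TX,TY)
\]
has $1$-connective fiber.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:tower}, this fiber is the total fiber of
\[
\begin{tikzcd}
\map_{\cC}(X,Y)\rar\dar & \colim_n\map_{\cC}(J^n\otimes X,Y)\dar\\
\map_{\cD}(\Psi X,\Psi Y)\rar & \colim_n\map_{\cD}(\Psi(J^n\otimes X),\Psi Y),
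\end{tikzcd}
\]
that is, the fiber of $\Delta(X,Y)\to\colim_n\Delta(J^n\otimes X,Y)$. As $DA\simeq A$ and $\Psi$ is symmetric-monoidal, the $n$-th transition map of this colimit has fiber
\[
\Delta(DA\otimes J^n\otimes X,Y)\simeq\Delta(A,DJ^n\otimes DX\otimes Y).
\]
This is $1$-connective by \eqref{eq:augmentation} and Lemma \ref{lem:hurewicz}. The claim follows, since $1$-connective spectra are closed under extensions and colimits.
\end{proof}

\begin{corollary}
\label{cor:conservative}
The functor $T$ detects equivalences.
\end{corollary}
\begin{proof}
If $TX\simeq0$, then $\Psi X\simeq0$, so Proposition \ref{prop:maps} gives $[X,X]\cong[TX,TX]=0$ and $X\simeq 0$. Apply this to the cofiber of a map.
\end{proof}

\section{Attaching cells}

We turn to the essential image of $T$. The cells we attach are projective rather than free.

\begin{lemma}
\label{lem:cells}
Every finitely generated projective $k[W]$-module is equivalent to $\Psi P$ for a retract $P$ of a finite sum of copies of $A$.
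\end{lemma}
\begin{proof}
The automorphisms of $G/K$ restrict bijectively to the right translations of $(G/K)^K=W$. Hence the composite ring homomorphism
\[
k[\Aut_G(G/K)]\to\pi_0\End_{\Mod(R_G)}(R_G[G/K])\xrightarrow{\Psi}\End_{k[W]}(k[W])
\]
is an isomorphism. An idempotent $m\times m$ matrix defining the given module thus lifts to an idempotent of $R_G[G/K]^{\oplus m}$ in the homotopy category of $\Mod(R_G)$. Idempotents split in any triangulated category with countable sums \cite[Proposition 3.2]{bokstedtneeman}. The resulting retract is compact, and we let $P$ be its image in $\cC$.
\end{proof}

\begin{proposition}
\label{prop:objects}
Let $(X,L,\alpha)\in\cP$, and suppose that the underlying $k$-module of $L$ is finitely generated projective in degree $0$. Then $(X,L,\alpha)$ lies in the essential image of $T$.
\end{proposition}
\begin{proof}
We will modify $X$ repeatedly, using that a map $u\colon X_1\to X_2$ in $\cC$ with fiber in $\langle A\rangle$ gives an equivalence $(X_1,L,\beta\circ\Psi u)\simeq(X_2,L,\beta)$ in $\cP$.

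By Lemma \ref{lem:tower}, for all large $n$ the restriction of $\alpha$ to $\Psi(J^n\otimes X)$ comes from a map in $\cD$. By \eqref{eq:augmentation}, the dual of $\Psi(J^n\otimes X)$ is connective for all large $n$. Replacing $X$ by $J^n\otimes X$, we may therefore assume that $D\Psi X$ is connective and that $\alpha$ is the image of the map $f$ in a cofiber sequence
\[
Q\to\Psi X\xrightarrow{f}L
\]
in $\cD$. As $\alpha$ is an equivalence, $Q$ lies in $\langle k[W]\rangle$, and so does $DQ$. The latter is the cofiber of $DL\to D\Psi X$, hence connective. Represent it by a complex in degrees $\geq 0$ as in fact \ref{f:algebra} and apply $\Hom_k(-,k)$, which preserves finitely generated projective $k[W]$-modules. This represents $Q$ by a complex
\[
Q_0\to Q_{-1}\to\dots\to Q_i
\]
of finitely generated projective $k[W]$-modules in degrees $\leq0$.

We retain only this property of $Q$, and induct on the number of terms. If there are none, $f$ is an equivalence in $\cD$ and the triple is equivalent to $TX$. Otherwise, let $\Sigma^iQ_i\to Q$ be the inclusion of the lowest term. Since $i\leq0$, both $Q$ and $L$ are $i$-connective, and hence so is $\Psi X$. Write $Q_i\simeq\Psi P$ by Lemma \ref{lem:cells}. By Lemma \ref{lem:hurewicz}, the composite $\Sigma^iQ_i\to Q\to\Psi X$ lifts to a map $\Sigma^iP\to X$. Let $u\colon X\to X'$ be its cofiber. The octahedral axiom gives a cofiber sequence
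\[
Q/\Sigma^iQ_i\to\Psi X'\xrightarrow{f'}L
\]
with $f'\circ\Psi u\simeq f$. Thus $(X',L,f')\simeq(X,L,f)$, and the complex representing the fiber of $f'$ has one term fewer.
\end{proof}

\section{Picard groupoids}

Restricting the two propositions to invertible objects gives the main result. Its case $R=\bS$ is Theorem \ref{thm:intro}.

\begin{theorem}
\label{thm:main}
Let $R$ be a connective commutative ring spectrum such that $k=\pi_0R$ is a domain, and let $\cF$, $K$ and $W$ be as in Theorem \ref{thm:intro}. Then
\[
\begin{tikzcd}
\cPic(\Mod_\omega(R_G)/\cF)\rar\dar{k\otimes_R\Phi^K} & \cPic(\Mod_\omega(R_G)/(\cF\cup\{G/K\}))\dar\\
\cPic(\Fun(BW,\Mod_\omega(k)))\rar & \cPic(\StMod(kW))
\end{tikzcd}
\]
is $1$-cartesian. If $k=\Z$, its homotopy categories form a pullback in the $2$-category of groupoids.
\end{theorem}
\begin{proof}
The pullback $\cPic(\oC)\times_{\cPic(\oD)}\cPic(\cD)$ consists of the triples $(X,L,\alpha)$ with $X$ invertible in $\oC$ and $L$ invertible in $\cD$, and of all equivalences in $\cP$ between them. By fact \ref{f:algebra}, a shift of such a triple satisfies the hypothesis of Proposition \ref{prop:objects}. As $T$ is exact, the triple itself is equivalent to $TY$ for some $Y\in\cC$. The evaluation $DY\otimes Y\to\unit$ becomes an equivalence in $\oC$ and in $\cD$, so it is an equivalence by Corollary \ref{cor:conservative}. Thus $Y$ is invertible, which proves essential surjectivity.

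Now let $X,Y\in\cC$ be invertible. If $TX\not\simeq TY$, the two spaces of equivalences to be compared are empty. Otherwise $\Psi(DX\otimes Y)\simeq k$ is connective, and by Proposition \ref{prop:maps} the map $\Map_{\cC}(X,Y)\to\Map_{\cP}(TX,TY)$ is bijective on $\pi_0$ and surjective on $\pi_1$ at every base point. By Corollary \ref{cor:conservative}, the components consisting of equivalences correspond to each other. So the square is $1$-cartesian.

For the last assertion, let $k=\Z$. It remains to compare the homotopy category of the pullback with the pullback of the homotopy categories. The functor between them is always full and essentially surjective. By the Mayer--Vietoris sequence for mapping spaces, it is faithful provided that $\pi_1\map_{\oD}(\Z,\Z)=0$. This is the familiar vanishing of $\widehat H^{-1}(W;\Z)$, which we can also read off from the tower. We have $\map_{\oD}(\Z,\Z)\simeq\colim_nM_n$ with $M_n=\map_{\cD}(\Psi J^n,\Z)$. The fiber of $M_n\to M_{n+1}$ is
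\[
\map_{\cD}(\Z[W]\otimes\Psi J^n,\Z)\simeq\Sigma^nI^{\otimes n},
\]
so $\pi_1M_n\to\pi_1M_{n+1}$ is surjective for $n\geq1$. Finally, $\pi_1M_1=I^W=0$.
\end{proof}

The bottom row of the square depends only on $\pi_0R$, and this gives the invariance under linearisation.

\begin{proof}[Proof of Theorem \ref{thm:linearisation}]
We show by descending induction on $\cF$ that
\[
\cPic(\Sp^G_\omega/\cF)\to\cPic(\Mod_\omega(H\Z_G)/\cF)
\]
is an equivalence on homotopy categories. If $\cF$ contains all orbits, both sides are contractible. Otherwise choose $K$ minimal with $G/K\notin\cF$. Base change maps the square of Theorem \ref{thm:main} for $\bS$ to the one for $H\Z$. It is the identity on the bottom row, and by induction an equivalence on the homotopy categories of the upper right corners. Both squares are pullbacks on homotopy categories, so the same holds at the upper left corners. Since invertible objects are compact, the case $\cF=\emptyset$ is the theorem.
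\end{proof}

\begin{thebibliography}{MNN17}

\bibitem[Bau88]{bauer}
S.~Bauer, \emph{Dimension functions of homotopy representations for compact Lie groups}, Math. Ann. \textbf{280} (1988), 247--265.

\bibitem[BN93]{bokstedtneeman}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[Fau03]{fausk}
H.~Fausk, \emph{Picard groups of derived categories}, J. Pure Appl. Algebra \textbf{180} (2003), 251--261.

\bibitem[FLM01]{fausklewismay}
H.~Fausk, L.~G. Lewis, Jr., and J.~P. May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. \textbf{163} (2001), 17--33.

\bibitem[Kra20]{krause}
A.~Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, arXiv:2008.05551 (2020).

\bibitem[LMS86]{lms}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, with contributions by J.~E. McClure, Lecture Notes in Math., vol. 1213, Springer, 1986.

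\bibitem[MNN17]{mathewnaumannnoel}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[NPR24]{naumannpolramzi}
N.~Naumann, L.~Pol, and M.~Ramzi, \emph{A symmetric monoidal fracture square}, arXiv:2411.05467 (2024).

\bibitem[NS18]{nikolausscholze}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Swa60]{swan}
R.~G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. (2) \textbf{72} (1960), 267--291.

\bibitem[tDP82]{tomdieckpetrie}
T.~tom Dieck and T.~Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES \textbf{56} (1982), 129--169.

\bibitem[Wal66]{wall}
C.~T.~C. Wall, \emph{Finiteness conditions for CW complexes. II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

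\end{thebibliography}

\end{document}
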